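\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\FL}{\mathcal FL}
\newcommand{\ve}{\varepsilon}
\newcommand{\no}{\noindent}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Cubic NLS in the critical Fourier--Lebesgue space]
{Ill-posedness of the cubic NLS in the critical Fourier--Lebesgue space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cubic NLS equation on the line, and its Wick ordered version on the circle, are known to be locally well-posed in the spaces $\FL^p$, $2\le p<\infty$. We prove that both are ill-posed in the critical space $\FL^\infty$, for either sign of the nonlinearity. Norm inflation with infinite loss of regularity occurs near every smooth initial condition. On the line there are arbitrarily small data whose solution lies outside $\FL^\infty$ at every time $t\ne0$. The reason is that the Zakharov--Shabat operator can have large action variables although the Fourier transform of its potential is uniformly small.
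\end{abstract}

\maketitle

\section{Introduction}

Consider the Cauchy problem for the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
iu_t+u_{xx}=2\sigma|u|^2u,\qquad u(\cdot,0)=q,\qquad x\in X,
\end{equation}
where $X$ is the line $\R$ or the circle $\T=\R/\Z$, and $\sigma=1$ (defocusing case) or $\sigma=-1$ (focusing case). Let $\cS(\R)$ be the Schwartz class and let $\cS(\T)=C^\infty(\T)$. The equation defines a global flow $u(\cdot,t)=\Phi_tq$ on $\cS(X)$. Put
$$
\hat q(\xi)=\int_Xq(x)e^{-i\xi x}dx,\qquad \xi\in\R\ \ \text{or}\ \ \xi\in2\pi\Z .
$$
The Fourier--Lebesgue space $\FL^p(X)$ consists of the tempered distributions with $\hat q\in L^p(\R)$, respectively $\hat q\in\ell^p$. For $p=\infty$ we write
$$
\|q\|_*=\|\hat q\|_\infty ,
$$
and we denote by $\FL^\infty_0(X)$ the closure of $\cS(X)$ in this norm. On the line \eqref{nls} is invariant under the scaling and the Galilean transformations
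\begin{equation}\label{sym}
u\mapsto\lambda u(\lambda x,\lambda^2t),\qquad
u\mapsto e^{i\xi x-i\xi^2t}u(x-2\xi t,t).
\end{equation}
The norm of $\FL^p$ is preserved by both only for $p=\infty$. In this sense $\FL^\infty$ is the critical space.

For data on the circle that are not in $L^2$, one has to pass (see \cite{GO}) to the Wick ordered equation
\begin{equation}\label{wick}
iv_t+v_{xx}=2\sigma\Big(|v|^2-2\int_\T|v|^2dx\Big)v .
\end{equation}
Its smooth solutions are $v(\cdot,t)=e^{4i\sigma t\|q\|_{L^2}^2}\Phi_tq$.

Let $2\le p<\infty$. Gr\"unrock \cite{G} proved that \eqref{nls} is locally well-posed in $\FL^p(\R)$. For \eqref{wick} in $\FL^p(\T)$ the local theory is due to Christ \cite{C} and Gr\"unrock--Herr \cite{GH}, and the global theory to Oh--Wang \cite{OW1}. In the Sobolev scale, Harrop-Griffiths--Killip--Vi\c san \cite{HKV} obtained global well-posedness in $H^s(\R)$ for all $s>-\frac12$. These results stop just short of the critical space, and well-posedness of \eqref{wick} in $\FL^\infty(\T)$ has remained an open problem, see the discussion in \cite{OW1}, \cite{OW2}.

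The known negative results are of two kinds. The first is norm inflation in spaces of negative order. It holds in $H^s$ for $s\le-\frac12$, see \cite{CCT}, \cite{Ki}, \cite{O}, \cite{HKV}, and on the circle it holds with infinite loss of regularity for $s<-\frac23$, see \cite{CK}. The second is divergence of the phase. For $\beta>0$ the function
\begin{equation}\label{U}
U_\beta(x,t)=\frac{\beta}{\sqrt t}\exp\Big(\frac{ix^2}{4t}-2i\sigma\beta^2\log t\Big),
\qquad \|U_\beta(\cdot,t)\|_*=2\sqrt\pi\,\beta ,
\end{equation}
solves \eqref{nls} for $t>0$ and has no limit as $t\to0$. Kenig--Ponce--Vega \cite{KPV} used it to show that the problem on the line with a Dirac mass as initial condition is ill-posed. This obstruction does not affect the norm $\|\cdot\|_*$, and Banica--Vega \cite{BV1} constructed solutions for sums of Dirac masses after removing such phases. They also found logarithmic growth of the Fourier transform of the derivative of the associated Schr\"odinger map \cite{BV2}.

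To our knowledge it was not known, on either domain, whether smooth solutions with small $\|q\|_*$ obey any a priori bound on a fixed time interval. We show that they do not. All results below hold for both signs of $\sigma$.

\begin{theorem}\label{T1}
Let $X=\R$ or $X=\T$. For any $f\in\FL^\infty_0(X)$ and any $g\in H^{-1}(X)$ there exist $q_j\in\cS(X)$ and $t_j>0$ such that
\begin{equation}\label{reach}
t_j\to0,\qquad \|q_j-f\|_*\to0,\qquad \|\Phi_{t_j}q_j-g\|_{H^{-1}}\to0 .
\end{equation}
For $X=\T$ the same is true for the flow of \eqref{wick}.
\end{theorem}

\no{\bf Remark.} 1) Since $g$ is arbitrary, a diagonal argument gives $q_j\to f$ in $\FL^\infty$ and $t_j\to0$ such that $\Phi_{t_j}q_j$ is unbounded in the space of distributions. This is norm inflation with infinite loss of regularity. On the circle we can make the single Fourier coefficient $\int_\T\Phi_{t_j}q_j\,dx$ tend to infinity.

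\no 2) Hence for no ball $B\subset\FL^\infty_0(X)$ and no $\tau>0$ does the flow extend to a continuous map from $B$ to $C([0,\tau];\mathcal D'(X))$. Multiplying the solutions by unimodular functions of time cannot repair this.

On the circle we have the following consequences for a fixed initial condition and for a fixed time. Let $P_nf$ be the $n$-th partial sum of the Fourier series of $f$.

\begin{corollary}\label{C1}
Let $X=\T$ and let $\Phi_t$ denote the flow of \eqref{nls} or of \eqref{wick}.

\no i) For all $f$ in a dense $G_\delta$ subset of $\FL^\infty_0(\T)$ and all $\tau>0$,
$$
\sup_{n\ge1}\ \sup_{0\le t\le\tau}\Big|\int_\T\Phi_tP_nf\,dx\Big|=\infty .
$$
ii) For almost every $t\in\R$ the map $\Phi_t:\cS(\T)\to\cS(\T)$ is discontinuous at $0$ with respect to the norm $\|\cdot\|_*$.
\end{corollary}

On the line we can follow the solutions for all positive times.

\begin{theorem}\label{T2}
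For every $\beta>0$ there exist $q_j\in C_0^\infty(\R)$ with $\|q_j\|_*\to0$ whose solutions converge to $U_\beta$ locally uniformly in $\R\times(0,\infty)$. There also exist $q_j\in C_0^\infty(\R)$ with $\|q_j\|_*\to0$ whose solutions satisfy $|u_j|\to\infty$ locally uniformly in $\R\times(0,\infty)$.
\end{theorem}

Finally, existence itself fails. Introduce the Fr\'echet space
$$
Y=\FL^\infty_0(\R)\cap\bigcap_{s<0}H^s(\R).
$$
By \cite{HKV}, see Theorem \ref{Thkv} below, $\Phi_tq$ is well defined for all $q\in Y$ and $t\in\R$.

\begin{theorem}\label{T3}
For all $q$ in a dense $G_\delta$ subset of $Y$,
$$
\Phi_tq\notin\FL^\infty(\R)\qquad\text{for every }t\ne0 .
$$
In particular, there are such $q$ with $\|q\|_*$ arbitrarily small.
\end{theorem}

\no{\bf Remark.} 1) The condition $s<0$ is sharp. If $q\in\FL^\infty\cap L^2$, then the Duhamel formula gives $\|\Phi_tq\|_*\le\|q\|_*+2|\int_0^t\|\Phi_\tau q\|_{L^3}^3d\tau|$, and this is finite by the Strichartz estimates.

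\no 2) We do not prove the analogues of Theorems \ref{T2} and \ref{T3} on the circle.

The proofs compare the Fourier transform with the action variables, which are conserved. Section 2 contains the facts we need about the Zakharov--Shabat operator. The main one is that the actions determine the amplitude of a solution at large times. The new ingredient is in Section 3. There we show that the transfer matrices at zero energy of the mean zero potentials with $\|q\|_*<\delta$ form a normal subgroup of $SU(1,1)$ or $SU(2)$. This subgroup is the whole group, so these potentials can have arbitrarily large actions. In Section 4 we use the scaling to move the resulting growth from large times to small times. Scaling was used in a similar way for norm inflation in $H^{-1/2}$ in \cite{HKV}.

\section{Preliminaries}

For $q\in C_0^\infty(\R)$ consider the Zakharov--Shabat system \cite{ZS}, \cite{FT}
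\begin{equation}\label{zs}
\Psi'=\big(-ikJ+Q_{q(x)}\big)\Psi,\qquad
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Q_c=\begin{pmatrix}0&c\\ \sigma\bar c&0\end{pmatrix}.
\end{equation}
Let $\Psi$ be the matrix solution that equals $e^{-ikxJ}$ to the left of the support of $q$. To the right of the support it equals $e^{-ikxJ}T(k,q)$, which defines the transfer matrix $T(k,q)$. For real $k$ this matrix belongs to the group
$$
G=\Big\{\begin{pmatrix}a&\sigma\bar b\\ b&\bar a\end{pmatrix}:\ |a|^2-\sigma|b|^2=1\Big\}.
$$
Thus $G=SU(1,1)\cong SL(2,\R)$ if $\sigma=1$, and $G=SU(2)$ if $\sigma=-1$. The entry $a=T_{11}$ is the entire function
\begin{equation}\label{ser}
a(k,q)=1+\sum_{n\ge1}\sigma^n\!\!\int\limits_{x_1>y_1>\dots>x_n>y_n}\ \prod_{l=1}^n
q(x_l)\overline{q(y_l)}\,e^{2ik(x_l-y_l)}\,dx_l\,dy_l .
\end{equation}
In the half-plane $\overline\C_+=\{\Im k\ge0\}$ the $n$-th term is bounded by $\|q\|_{L^1}^{2n}/(2n)!$, and $a(k,q)\to1$ as $|k|\to\infty$. If $\sigma=1$, then $a$ has no zeros in $\overline\C_+$. Formula \eqref{ser} shows that
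\begin{equation}\label{shift}
a(k,e^{2ik_0x}q)=a(k+k_0,q),\qquad k_0\in\R .
\end{equation}
When $a$ has no zeros in $\overline\C_+$, the action variables of \eqref{nls} on the line are, up to normalization, the numbers
$$
A(k)=\frac{\sigma}{\pi}\log|a(k,q)|\ge0,\qquad k\in\R .
$$
To leading order in $\|q\|_{L^1}$ we have $A(k)\approx\frac1{2\pi}|\hat q(-2k)|^2$.

The following asymptotic formula was found by Zakharov--Manakov \cite{ZM}. It was proved by Deift--Zhou \cite{DZ} for $\sigma=1$. For $\sigma=-1$ it is the case without solitons of the theorem of Borghese--Jenkins--McLaughlin \cite{BJM}, whose time variable is our $2t$. No smallness of $q$ is required.

\begin{theorem}\label{Tzm}
Let $q\in C_0^\infty(\R)$ and let $a(\cdot,q)$ have no zeros in $\overline\C_+$. Then, as $t\to+\infty$, uniformly in $|x|\le t$,
\begin{equation}\label{zm}
u(x,t)=\frac{\alpha(k)}{\sqrt t}\exp\Big(\frac{ix^2}{4t}-i\sigma A(k)\log t\Big)+o(t^{-1/2}),
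\qquad k=-\frac x{4t}.
\end{equation}
Here $2|\alpha(k)|^2=A(k)$, and $\alpha$ is continuous at every point where $A(k)>0$.
\end{theorem}

The next result, from \cite{HKV}, is needed only for Theorem \ref{T3}.

\begin{theorem}\label{Thkv}
For each $s>-\frac12$ the map $(t,q)\mapsto\Phi_tq$ extends uniquely from $\R\times\cS(\R)$ to a continuous map $\R\times H^s(\R)\to H^s(\R)$.
\end{theorem}

For a tempered distribution $v$ on $\R$, the quantity $\|v\|_*\in[0,\infty]$ is the supremum of $2\pi|\langle v,\chi\rangle|/\|\hat\chi\|_{L^1}$ over $0\ne\chi\in C_0^\infty(\R)$. Therefore, for tempered distributions $v_n,v$,
\begin{equation}\label{lsc}
v_n\to v\ \text{ in }\mathcal D'(\R)\qquad\Longrightarrow\qquad\|v\|_*\le\liminf\|v_n\|_* .
\end{equation}
We also use the standard stability estimate, with constants independent of the period.

\begin{lemma}\label{Lst}
Let the spatial domain be $\R$ or $\R/N\Z$ with $N\ge1$. Let $v$ be a smooth solution of NLS, and let $U$ be a smooth function such that
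$$
iU_t+U_{xx}-2\sigma|U|^2U=e,\qquad \|U(t)\|_{H^1}\le K,\qquad 0\le t\le\tau .
$$
Put $\ve=\|v(0)-U(0)\|_{H^1}+\int_0^\tau\|e(t)\|_{H^1}dt$. There is a constant $C_0=C_0(K,\tau)$ such that if $C_0\ve<1$, then $\|v(t)-U(t)\|_{H^1}\le C_0\ve$ on $[0,\tau]$.
\end{lemma}

\no{\bf Proof.} The space $H^1$ is an algebra with a constant independent of $N\ge1$, and $e^{it\partial_x^2}$ is unitary on it. Let $d(t)=\|v(t)-U(t)\|_{H^1}$. As long as $d\le1$, the Duhamel formula gives $d(t)\le\ve+C(K+1)^2\int_0^td(t')dt'$. The Gronwall inequality and the continuity of $d$ give the claim with $C_0=e^{C(K+1)^2\tau}$. \qed

\section{The actions of potentials with small Fourier transform}

Let $M(q)=T(0,q)\in G$ and $E(c)=\exp Q_c$, $c\in\C$. The following properties are immediate from \eqref{zs} with $k=0$.

\no (a) $M(q)$, $\|q\|_*$ and $\int q\,dx$ do not change under $q\mapsto\lambda q(\lambda(x-y))$, $\lambda>0$, $y\in\R$.

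\no (b) If the support of $q_2$ lies to the right of the support of $q_1$, then $M(q_1+q_2)=M(q_2)M(q_1)$.

\no (c) The potential $-q(-x)$ has the matrix $M(q)^{-1}$.

\no (d) If $h$ is real valued and $c\in\C$, then $M(ch)=E(c\int h\,dx)$.

\begin{theorem}\label{Tgr}
For every $\delta>0$ and every $\gamma\in G$ there exists $q\in C_0^\infty(\R)$ such that
$$
M(q)=\gamma,\qquad\int_\R q\,dx=0,\qquad\|q\|_*<\delta .
$$
\end{theorem}

\no{\bf Proof.} Let $\mathcal P$ be the set of $q\in C_0^\infty(\R)$ with $\hat q(0)=0$ and $\|q\|_*<\delta$, and let $\Gamma=\{M(q):q\in\mathcal P\}$. We have to show that $\Gamma=G$.

{\it Step 1: $\Gamma$ is a subgroup.} By (c), it is closed under inversion. Let $q_1,q_2\in\mathcal P$ and take $\eta>0$ such that $\|q_1\|_*,\|q_2\|_*<\delta-\eta$. Choose $R$ with $|\hat q_1(\xi)|\le\eta$ for $|\xi|\ge R$. Since $\hat q_2(0)=0$, we can then choose $\lambda$ with $|\hat q_2(\xi/\lambda)|\le\eta$ for $|\xi|\le R$. Put
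$$
q(x)=q_1(x)+\lambda q_2(\lambda(x-y)).
$$
We have $|\hat q(\xi)|\le|\hat q_1(\xi)|+|\hat q_2(\xi/\lambda)|$, and at each $\xi$ one of the two terms is at most $\eta$. Hence $q\in\mathcal P$. For large $y$, (a) and (b) give $M(q)=M(q_2)M(q_1)$.

{\it Step 2: $\Gamma$ is normal.} Fix a real odd function $\rho\in C_0^\infty(\R)$, supported in $\{1<|x|<2\}$, with $\int_0^\infty\rho\,dx=1$. Define
$$
h_n(x)=\frac1n\sum_{l=1}^n2^{-l}\rho(2^{-l}x).
$$
This function is odd, it vanishes on $[-2,2]$, and $\int_0^\infty h_ndx=1$. Since $|\hat\rho(\xi)|\le C\min\{|\xi|,|\xi|^{-1}\}$, we have
\begin{equation}\label{hn}
\|h_n\|_*\le\frac1n\sup_\xi\sum_{l\in\Z}|\hat\rho(2^l\xi)|\le\frac Cn .
\end{equation}
Let $q\in\mathcal P$ and $c\in\C$. By (a), we may assume that $q$ is supported in $[-1,1]$. By \eqref{hn}, $q+ch_n\in\mathcal P$ for large $n$, while (b) and (d) give
\begin{equation}\label{conj}
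M(q+ch_n)=E(c)M(q)E(-c).
\end{equation}
The matrices $Q_1$, $Q_i$ and $[Q_1,Q_i]=-2i\sigma J$ span the Lie algebra of the connected group $G$. Hence the matrices $E(c)$ generate $G$, and \eqref{conj} shows that $\Gamma$ is normal.

{\it Step 3: $\Gamma$ is not central.} Let $0<\ve<\delta/4$. Take four nonnegative bump functions of integral $1$, supported in disjoint intervals. Multiply them, from right to left, by $\ve,i\ve,-\ve,-i\ve$. Their sum $q$ has mean zero and $\|q\|_*\le\|q\|_{L^1}=4\ve$, so $q\in\mathcal P$. For small $\ve$,
$$
M(q)=E(\ve)E(i\ve)E(-\ve)E(-i\ve)=I-2i\sigma\ve^2J+O(\ve^3)\ne\pm I .
$$

The only proper normal subgroups of $SL(2,\R)$ and of $SU(2)$, as abstract groups, are $\{I\}$ and $\{\pm I\}$. Therefore $\Gamma=G$. \qed

\begin{corollary}\label{Cact}
For all $\delta,\beta>0$ there exists $q\in C_0^\infty(\R)$ such that $\|q\|_*<\delta$, the function $a(\cdot,q)$ has no zeros in $\overline\C_+$, and $A(0)=2\beta^2$.
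\end{corollary}

\no{\bf Proof.} If $\sigma=1$, we apply Theorem \ref{Tgr} to a matrix $\gamma$ with $\gamma_{11}=e^{2\pi\beta^2}$.

Let $\sigma=-1$. Theorem \ref{Tgr} gives $p\in C_0^\infty(\R)$ with $\|p\|_*<\delta$ and $a(0,p)=0$. Put
$$
\mu(r)=\inf_{k\in\overline\C_+}|a(k,rp)|,\qquad 0\le r\le1 .
$$
By \eqref{ser}, $a(k,rp)$ is continuous in $r$ uniformly in $k\in\overline\C_+$, so $\mu$ is continuous. Since $\mu(0)=1$ and $\mu(1)=0$, there is $r$ with $\mu(r)=e^{-2\pi\beta^2}\in(0,1)$. The function $1/a(\cdot,rp)$ is analytic in $\overline\C_+$ and tends to $1$ at infinity. By the maximum principle, its modulus attains the value $1/\mu(r)$ at a real point $k_0$. Due to \eqref{shift}, the potential $q=re^{2ik_0x}p$ has the required properties. \qed

\medskip
\no{\bf Remark.} 1) For $\sigma=1$ there is an explicit example. Let $\varphi\ge0$ be a bump function of integral $1$ supported in $[-1,1]$, and let $q=i\ve\varphi+ch_n$ with $\ve,c>0$. Then $\|q\|_*\le\ve+Cc/n$, while \eqref{conj} gives $a(0,q)=\cosh\ve-i\sinh\ve\,\sinh2c$.

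\no 2) The actions on the circle are unbounded too. Let $\sigma=1$, let $a(0,q)=\kappa>1$, and let $q$ be supported in $(0,\infty)$. For large $\lambda$ the Lyapunov function of the $1$-periodic extension of $\lambda q(\lambda x)$ is $\Delta(k)=\Re(e^{-ik}a(k/\lambda,q))$, $k\in\R$, and it tends to $\kappa\cos k$ as $\lambda\to\infty$. The action of a spectral gap is the integral of $\frac2\pi\operatorname{arcosh}|\Delta|$ over the gap, see \cite{Ko}. For the gap containing $0$ it becomes arbitrarily large with $\kappa$, although $\|q\|_*<\delta$.

\section{Proof of the main theorems}

\no{\bf Proof of Theorem \ref{T2}.} Fix $\delta,\beta>0$. Let $q$ be given by Corollary \ref{Cact} and let $u$ be its solution. The solution $u^\lambda(x,t)=\lambda u(\lambda x,\lambda^2t)$ satisfies $\|u^\lambda(\cdot,0)\|_*=\|q\|_*<\delta$. By \eqref{zm}, as $\lambda\to\infty$,
$$
u^\lambda(x,t)=\frac{\alpha(k)}{\sqrt t}\exp\Big(\frac{ix^2}{4t}-i\sigma A(k)\log(\lambda^2t)\Big)+o(1),
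\qquad k=-\frac{x}{4\lambda t},
$$
locally uniformly in $\R\times(0,\infty)$. The function $A$ is smooth, because $a$ is entire and has no real zeros. Hence $(A(k)-2\beta^2)\log(\lambda^2t)\to0$. Moreover, $\alpha(k)\to\alpha(0)$ and $|\alpha(0)|=\beta$. Therefore
$$
u^\lambda=\beta^{-1}\alpha(0)e^{-4i\sigma\beta^2\log\lambda}\,U_\beta+o(1).
$$
The factor in front of $U_\beta$ equals $1$ along a sequence $\lambda\to\infty$, and along this sequence $u^\lambda\to U_\beta$.

Now take $\delta=1/j$ and choose $\lambda$ so that $|u^\lambda-U_\beta|\le1/j$ on $[-j,j]\times[1/j,j]$. This proves the first assertion. The same choice with $\beta=j$ gives $|u^\lambda|\ge\sqrt j-1$ on this rectangle, which proves the second. \qed

\begin{lemma}\label{Lbig}
Let $X=\R$ and $\delta>0$.

\no i) For every $K>0$ and every compact interval $I\subset(0,\infty)$ there exists $p\in\cS(\R)$ such that $\|p\|_*<\delta$ and $\|\Phi_tp\|_*>K$ for all $t\in I$.

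\no ii) For every $c\in\C$ there exists $q\in\cS(\R)$ such that $\|q\|_*<\delta$ and $\int_\R\Phi_1q\,dx=c$.
\end{lemma}

\no{\bf Proof.} i) Take $\beta$ with $2\sqrt\pi\beta>K$ and let $q_j$ be the first sequence in Theorem \ref{T2}. Suppose that $\|\Phi_{t_j}q_j\|_*\le K$ for infinitely many $j$ and some $t_j\in I$. Along a subsequence $t_j\to t\in I$, and then $\Phi_{t_j}q_j\to U_\beta(\cdot,t)$ locally uniformly. This contradicts \eqref{U} and \eqref{lsc}. Thus we can take $p=q_j$ with $j$ large.

ii) By i), there are $p$ with $\|p\|_*<\delta$ and $\xi_0\in\R$ such that $|\widehat{\Phi_1p}(\xi_0)|>|c|$. After a Galilean transformation \eqref{sym} we may assume that $\xi_0=0$. Let $u_r$ be the solution with the initial condition $rp$, $0\le r\le1$. Integration of \eqref{nls} gives
$$
F(r):=\int_\R u_r(x,1)dx=r\int_\R p\,dx-2i\sigma\int_0^1\!\!\int_\R|u_r|^2u_r\,dx\,dt .
$$
By Lemma \ref{Lst}, $F$ is continuous. Since $F(0)=0$ and $|F(1)|>|c|$, we have $|F(r)|=|c|$ for some $r$. It remains to multiply $rp$ by a suitable unimodular constant. \qed

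\medskip
\no{\bf Proof of Theorem \ref{T1}.} The class $\cS(X)$ is dense in $\FL^\infty_0(X)$. Finite linear combinations of Dirac masses are dense in $H^{-1}(X)$, since a function in $H^1$ that annihilates all of them is zero. By a diagonal argument it is therefore enough to treat the case
$$
f\in\cS(X),\qquad g=f+\sum_{l=1}^mc_l\delta_{x_l},
$$
with distinct points $x_l\in X$, and to construct for each $\eta>0$ functions $q_N\in\cS(X)$ such that, as $N\to\infty$,
\begin{equation}\label{goal}
\|q_N-f\|_*\le\eta,\qquad\|\Phi_{N^{-2}}q_N-g\|_{H^{-1}}\to0,\qquad\|q_N\|_{L^2}^2=O(N).
\end{equation}
The last estimate shows that the factor $e^{4i\sigma t\|q_N\|_{L^2}^2}$ tends to $1$ at $t=N^{-2}$. So \eqref{goal} also gives the statement for \eqref{wick}.

By Lemma \ref{Lbig} ii), there are Schwartz solutions $w_l(y,\tau)$ of NLS on the line with
\begin{equation}\label{wl}
\|w_l(\cdot,0)\|_*\le\frac\eta m,\qquad\int_\R w_l(y,1)dy=c_l .
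\end{equation}
Put $\Lambda=\{0\}$ if $X=\R$ and $\Lambda=\Z$ if $X=\T$. On $X_N=\R/N\Lambda$, for $0\le\tau\le1$, define $U=f_N+W$, where
$$
f_N(y)=\frac1Nf\Big(\frac yN\Big),\qquad
W(y,\tau)=\sum_{l=1}^m\sum_{n\in\Lambda}w_l\big(y-N(x_l+n),\tau\big).
$$
The functions $w_l(\cdot,\tau)$ are bounded in $\cS(\R)$, and the centers $N(x_l+n)$ are at mutual distances at least $dN$ for some $d>0$. Hence $W$ is bounded in $H^1(X_N)$, and it satisfies NLS with an error that decays in $H^1(X_N)$ faster than any power of $N$. Furthermore,
$$
\|f_N\|_{H^1}=O(N^{-1/2}),\qquad
\|f_N\|_{L^\infty}+\|f_N'\|_{L^\infty}+\|f_N''\|_{H^1}=O(N^{-1}).
$$
Every term of $|U|^2U-|W|^2W$ is a product of $f_N$ or $\bar f_N$ with two functions that are bounded in $H^1$. Thus $U$ is bounded in $H^1(X_N)$ and satisfies NLS with an error $O(N^{-1})$ in $H^1(X_N)$. By Lemma \ref{Lst}, the solution $v$ on $X_N$ with $v(0)=U(0)$ obeys
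\begin{equation}\label{vU}
\|v(1)-U(1)\|_{L^2(X_N)}=O(N^{-1}).
\end{equation}

The function $Nv(Nx,N^2t)$ solves \eqref{nls} on $X$. Put $B_\tau(x)=NW(Nx,\tau)$. The initial condition of this solution is $q_N=f+B_0$, and $\|q_N\|_{L^2}^2=O(N)$. The rescaling multiplies $L^2$ norms by $N^{1/2}$, so \eqref{vU} gives
$$
\|\Phi_{N^{-2}}q_N-f-B_1\|_{L^2(X)}=O(N^{-1/2}).
$$
On both domains we have
$$
\hat B_\tau(\xi)=\sum_{l=1}^me^{-i\xi x_l}\,\hat w_l(\xi/N,\tau).
$$
By \eqref{wl}, $\|B_0\|_*\le\eta$, and $\hat B_1(\xi)$ converges boundedly and pointwise to $\sum_l c_le^{-i\xi x_l}$. Dominated convergence yields $B_1\to g-f$ in $H^{-1}(X)$. This proves \eqref{goal}. \qed

\medskip
\no{\bf Proof of Corollary \ref{C1}.} The two flows differ by a unimodular factor that does not depend on $x$, so it is enough to consider \eqref{nls}.

i) Let $O_j$ be the set of $f\in\FL^\infty_0(\T)$ such that $|\int_\T\Phi_tP_nf\,dx|>j$ for some $n$ and some $t\in[0,1/j]$. It is open, since $P_n:\FL^\infty\to H^1$ is continuous and $\Phi_t$ is continuous in the $H^1$ norm. Apply Theorem \ref{T1} with the constant function $g=j+1$. It gives, arbitrarily close to any $f$, a smooth $q$ with $|\int_\T\Phi_tq\,dx|>j$ for some $t\in[0,1/j]$. Since $P_nq\to q$ in $H^1$, we get $q\in O_j$. Thus $O_j$ is dense. By the Baire theorem, $\bigcap_jO_j$ is the required set.

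ii) Define
$$
\omega(\delta,t)=\min\big\{1,\ \sup\{\|\Phi_tq\|_*:\ q\in\cS(\T),\ \|q\|_*\le\delta\}\big\}.
$$
This function is lower semicontinuous in $t$, and hence measurable. It is even in $t$, because $\Phi_{-t}q=\overline{\Phi_t\bar q}$.

Suppose that $\omega(\delta,t)\to0$ as $\delta\to0$ for all $t$ in a set of positive measure. By the Egorov theorem, the convergence is uniform on a set $S$ of positive measure. Choose $\delta_1<1$ with $\omega(\delta_1,\cdot)\le\frac12$ on $S$, and then $\delta_2$ with $\omega(\delta_2,\cdot)\le\delta_1$ on $S$. Since $\Phi_{t-t'}=\Phi_{-t'}\Phi_t$, we obtain $\omega(\delta_2,\cdot)\le\frac12$ on $S-S$. By the Steinhaus theorem, $S-S$ contains a neighborhood of $0$. This contradicts Theorem \ref{T1} with $f=0$ and $g=1$. \qed

\medskip
\no{\bf Proof of Theorem \ref{T3}.} For $j\ge2$ put $I_j=[1/j,j]$ and
$$
V_j=\{q\in Y:\ \|\Phi_tq\|_*>j\ \text{ for all }t\in I_j\}.
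$$

We first show that $V_j$ is open. Let $q_n\to q$ in $Y$ and $\|\Phi_{t_n}q_n\|_*\le j$ for some $t_n\in I_j$. We may assume that $t_n\to t$. By Theorem \ref{Thkv}, $\Phi_{t_n}q_n\to\Phi_tq$ in $H^{-1/4}$, and \eqref{lsc} gives $\|\Phi_tq\|_*\le j$. Thus the complement of $V_j$ is closed.

Next we show that $V_j$ is dense. The class $\cS(\R)$ is dense in $Y$. So it is enough, given $f\in\cS(\R)$, $s<0$ and $\delta>0$, to find $q\in V_j$ with $\|q-f\|_*<\delta$ and $\|q-f\|_{H^s}<\delta$. By Lemma \ref{Lbig} i), there is $p\in\cS(\R)\cap V_j$ with $\|p\|_*<\delta$. By \eqref{sym}, the function $e^{i\xi x}p$ has the same properties for every $\xi$. It tends to $0$ in $H^s$ as $\xi\to\infty$, because $s<0$. Hence we may also assume that $\|p\|_{H^s}<\delta$.

For $y>0$ put $f_y=f(\cdot+y)$. The functions $\Phi_tp$ and $\Phi_tf$, $0\le t\le j$, are bounded in $\cS(\R)$. Therefore $\Phi_tp+\Phi_tf_y$ satisfies NLS with an error that tends to $0$ in $H^1$ as $y\to\infty$, uniformly on $[0,j]$. Lemma \ref{Lst} gives
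$$
\sup_{0\le t\le j}\|\Phi_t(p+f_y)-\Phi_tp-\Phi_tf_y\|_{H^1}\to0 .
$$
Consequently, if $y_n\to\infty$, $t_n\in I_j$ and $t_n\to t$, then $\Phi_{t_n}(p+f_{y_n})\to\Phi_tp$ in $\mathcal D'(\R)$. Since $p\in V_j$, it follows from \eqref{lsc} that $p+f_y\in V_j$ for all large $y$. The set $V_j$ is translation invariant, so $q=f+p(\cdot-y)$ belongs to $V_j$ and has the required properties.

By the Baire theorem, $V=\bigcap_jV_j$ is a dense $G_\delta$ subset of $Y$. For $q\in V$ we have $\|\Phi_tq\|_*=\infty$ for all $t>0$. Complex conjugation is a homeomorphism of $Y$, and $\Phi_{-t}q=\overline{\Phi_t\bar q}$. Hence $\{q\in V:\bar q\in V\}$ is a dense $G_\delta$ set on which the conclusion holds for all $t\ne0$. \qed

\end{document}
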